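\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},itemsep=-1pt}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\piu}{\pi_{\mathrm{u}}}
\newcommand{\cpp}{C^*_{\mathrm{ts}}(P)}
\newcommand{\ctspp}{C^{*,r}_{\mathrm{ts}}(P)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\title{Truncated shift C*-algebras of LCM monoids via factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

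\begin{abstract}
Starling and Tolich realized the full and reduced truncated shift C*-algebras of an LCM monoid $P$ as the full and reduced C*-algebras of an inverse semigroup, and hence of an \'etale groupoid. We give a short proof of this result by letting $P$ act on factorizations of its elements. In the full case a word in the generators is determined by its effect on a single factorization. In the reduced case the two defining representations are direct sums of the same blocks.
\end{abstract}

MSC Classes: 46L05, 20M18, 22A22

\section{Introduction}

{\bf Background:} The semigroup C*-algebras of Nica \cite{Ni92} and Li \cite{Li12} are generated by isometries. A parallel theory for partial isometries starts from the work of Hancock and Raeburn \cite{HR90} on truncated shifts, which Tolich \cite{Tol17} extended from $\NN$ to doubly quasi-lattice ordered groups. Starling and Tolich \cite{ST20} then attached a universal algebra $\cpp$ and a reduced algebra $\ctspp$ to every cancellative monoid $P$. Their main result \cite[Theorems~3.3 and~3.6]{ST20} is that, when $P$ is an LCM monoid,
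\begin{align*}
\cpp&\cong C^*_u(\s_P)\cong C^*(\g_u(\s_P)),\\
\ctspp&\cong C^*_r(\s_P)\cong C^*_r(\g_u(\s_P))
\end{align*}
for a certain inverse semigroup $\s_P$ with universal groupoid $\g_u(\s_P)$. This is a two-sided counterpart of Norling's results \cite{No14} on the left inverse hull. In each line the second isomorphism is a general fact about inverse semigroups, which we quote, as does \cite{ST20}. The first isomorphisms are the subject of this note.

\medskip
\noindent{\bf Motivation:} The proof in \cite{ST20}, which is the only one we know of, computes the constructible sets case by case, derives commutation identities for the generators, and uses these to multiply normal forms, first in $\s_P$ and then in $\cpp$. For the reduced algebra it also shows that $\s_P$ is $E^*$-unitary and that the constructible sets are independent, and then compares two conditional expectations using results of \cite{No14}.

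These steps can be avoided. We regard $(a,b)\in P\times P$ as a factorization of $ab$, and let $p$ act by $(ap,b)\mapsto(a,pb)$. Every nonzero element of $\s_P$ then simply replaces one factorization of an element by another. The two isomorphisms follow from one observation each.
\begin{enumerate}
\item The algebra $\cpp$ contains partial isometries $U_x$, indexed by factorizations $x$, which the generators move just as they move the factorizations. So a word in the generators can be evaluated without being rewritten.
\item Evaluation at a point identifies each block of the regular representation of $\s_P$ with a block of the truncated shift representation, and all blocks of the latter occur. So the two representations give the same norm.
\end{enumerate}

The theorems, the semigroup $\s_P$, its normal form and the description of the constructible sets are all due to Starling and Tolich. Their proof already embeds the truncated shift representation in the regular one; what (ii) adds is that the remaining blocks are repetitions. The splitting of a regular representation over Green's $\mathcal L$-classes into Sch\"utzenberger representations is classical \cite{CP61}, and is used for instance in the proof of \cite[Theorem~5.18]{Li17}. Describing an inverse monoid by pairs goes back to Clifford \cite{Cl53} and Leech \cite{Le87}, and for free monoids our pairs are the doubly pointed words familiar from McAlister semigroups \cite{La98}.

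\medskip
\noindent{\bf Outline:} Section~\ref{sec:fact} recalls the definitions and describes $\s_P$ (Proposition~\ref{prop:form}). Section~\ref{sec:alg} treats the full algebra (Theorem~\ref{thm:full}) and then the reduced one (Theorem~\ref{thm:reduced}). Section~\ref{sec:ex} illustrates the block decomposition. No result of \cite{ST20} is used, and we do not revisit the boundary quotients computed there.

\section{Partial isometric representations and factorizations}\label{sec:fact}

\subsection{Preliminaries and notation}

Throughout, $P$ is a monoid which is left and right cancellative. For a set $X$, we write $\I(X)$ for the inverse monoid of partial bijections of $X$. Its involution is inversion, its zero is the empty map, and $\Id_Y$ is the identity map of $Y\subseteq X$. For $s\in\I(X)$ let $D_s$ be the domain of $s$, and write $s(Y)$ for $s(Y\cap D_s)$. Then
\begin{equation}\label{eq:conj}
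s\,\Id_Y s^*=\Id_{s(Y)},\hspace{1cm} s^*\Id_Y s=\Id_{s^{-1}(Y)}.
\end{equation}
Let $V_s$ be the operator on $\ell^2(X)$ sending $\delta_x$ to $\delta_{s(x)}$ if $x\in D_s$, and to $0$ otherwise. The map $s\mapsto V_s$ preserves products, adjoints and zero.

\subsection{The algebras $\ctspp$ and $\cpp$}

For $w\in P$ let $I_w=\{b\in P: w\in Pb\}$. The truncated shift $J_p$ of \cite{ST20} acts on $\bigoplus_{w\in P}\ell^2(I_w)$ by sending $\delta^w_b$ to $\delta^w_{pb}$ if $pb\in I_w$, and to $0$ otherwise. By right cancellation we may index the basis by
\[
\Delta=P\times P,
\]
with $(a,b)$ standing for $\delta^{ab}_b$. In these coordinates $J_p=V_{v_p}$, where
\[
v_p:Pp\times P\to P\times pP,\hspace{1cm} v_p(ap,b)=(a,pb).
\]
Note that $v_pv_q=v_{pq}$. For $Y\subseteq\Delta$ put $Y_p=v_p(Y)$ and $Y^p=v_p^{-1}(Y)$, so that $\Delta_p=P\times pP$ and $\Delta^p=Pp\times P$. The family $\J(P)$ of {\em constructible sets} is generated from $\Delta$ and $\emptyset$ by finite intersections and the operations $Y\mapsto Y_p$ and $Y\mapsto Y^p$.

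\begin{defn}[\cite{ST20}]\label{def:alg}
The algebra $\ctspp$ is the C*-algebra generated by the operators $J_p$. The algebra $\cpp$ is the universal unital C*-algebra with partial isometries $S_p$ $(p\in P)$ and projections $f_Y$ $(Y\in\J(P))$ as generators, subject to
\begin{enumerate}
\item $S_pS_q=S_{pq}$,
\item $f_Yf_Z=f_{Y\cap Z}$,
\item $f_\Delta=1$ and $f_\emptyset=0$,
\item $S_pf_YS_p^*=f_{Y_p}$,
\item $S_p^*f_YS_p=f_{Y^p}$.
\end{enumerate}
Finally, $\s_P$ is the inverse subsemigroup of $\I(\Delta)$ generated by $0$ and the maps $v_p$.
\end{defn}

Remark~\ref{rmk:triples} checks that this agrees with the description of $\s_P$ by triples in \cite{ST20}.

\subsection{LCM monoids}

We call $P$ an {\em LCM monoid} if every nonempty intersection $pP\cap qP$ has the form $rP$, and every nonempty intersection $Pp\cap Pq$ has the form $Pr$.

For $x=(a,b)\in\Delta$ and $g,h\in P$, write
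\[
\bar x=ab,\hspace{1cm} gxh=(ga,bh),\hspace{1cm} PxP=Pa\times bP.
\]
We call $PxP$ the {\em rectangle} generated by $x$. Intersecting one coordinate at a time, we see that in an LCM monoid a nonempty intersection of two rectangles is a rectangle. This is our only use of the LCM property.

By cancellation, each point of $PxP$ equals $gxh$ for exactly one pair $(g,h)$. So whenever $\bar x=\bar y$ we can define a bijection
\[
\la y,x\ra:PxP\to PyP,\hspace{1cm} gxh\mapsto gyh.
\]
Its inverse is $\la x,y\ra$. Since $\overline{gxh}=g\bar xh$, the map $s=\la y,x\ra$ satisfies
\begin{equation}\label{eq:restrict}
\overline{s(z)}=\bar z,\hspace{.6cm} PzP\subseteq D_s,\hspace{.6cm} s|_{PzP}=\la s(z),z\ra\hspace{.6cm}\text{for all }z\in D_s.
\end{equation}

\begin{prop}\label{prop:form}
If $P$ is an LCM monoid, then
\[
\s_P=\{\la y,x\ra:\bar x=\bar y\}\cup\{0\},\hspace{1cm}\J(P)=\{PxP:x\in\Delta\}\cup\{\emptyset\}.
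\]
In particular $\Id_Y\in\s_P$ for every $Y\in\J(P)$.
\end{prop}

\begin{proof}
Let $C$ be the set claimed to equal $\s_P$. It is closed under inverses. If $s,t\in C$ and $st\neq0$, then $D_s$ meets the range of $t$ in a rectangle $PzP$, and \eqref{eq:restrict} applied to $s$ and $t^*$ gives
\begin{equation}\label{eq:product}
st=\la s(z),z\ra\la z,t^*(z)\ra=\la s(z),t^*(z)\ra.
\end{equation}
So $C$ is an inverse semigroup. It contains $v_p=\la(1,p),(p,1)\ra$, and hence contains $\s_P$. Conversely, if $ab=cd$, then $v_bv_{cd}^*v_c$ has domain $Pc\times dP$ and acts by
\[
(gc,dh)\mapsto(g,cdh)\mapsto(gcd,h)=(gab,h)\mapsto(ga,bh).
\]
Thus $\la(a,b),(c,d)\ra=v_bv_{cd}^*v_c\in\s_P$.

Each rectangle $Pa\times bP=\Delta^a\cap\Delta_b$ is constructible. On the other hand, the rectangles and $\emptyset$ are exactly the sets $Y$ with $\Id_Y\in C=\s_P$. This family contains $\Delta$, is closed under intersections, and by \eqref{eq:conj} is closed under $Y\mapsto Y_p$ and $Y\mapsto Y^p$. So it contains $\J(P)$.
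\end{proof}

\begin{rmk}\label{rmk:triples}
In \cite{ST20} the nonzero elements of $\s_P$ are also written as classes $[p,q,r]$ of triples with $q\in Pp\cap rP$, where $(p,q,r)$ is identified with $(ph,gqh,gr)$ for invertible $g,h$. The product is
\[
[p,q,r][a,b,c]=[pq_1,\,r_1raa_1,\,b_1c]
\]
if $raa_1=qq_1$ generates $raP\cap qP$ and $r_1ra=b_1b$ generates $Pra\cap Pb$, and it is $0$ if either intersection is empty. Our proofs do not use this form, but we check that it defines the same semigroup.

Write $q=p'p=rr'$, and match $[p,q,r]$ with $\la(p',p),(r,r')\ra$. The generators of $PxP$ are the points $gxh$ with $g,h$ invertible, so this is a bijection by \eqref{eq:restrict}. Now write $b=a'a=cc'$. Then
\[
raP\cap qP=r(aP\cap r'P),\hspace{1cm} Pra\cap Pb=(Pr\cap Pa')a.
\]
So one of these sets is empty exactly when the rectangles generated by $(r,r')$ and $(a',a)$ are disjoint. Otherwise $z=r_1(r,r')q_1=b_1(a',a)a_1$ generates the intersection of these rectangles. The product \eqref{eq:product} is then $\la(r_1p',pq_1),(b_1c,c'a_1)\ra$, whose triple is $[pq_1,r_1raa_1,b_1c]$.
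\end{rmk}

\section{The C*-algebras of an LCM monoid}\label{sec:alg}

\subsection{Inverse semigroup C*-algebras}

Let $S$ be an inverse semigroup with zero. By a {\em representation} of $S$ we mean a map into a C*-algebra which preserves products, adjoints and zero. The algebra $C^*_u(S)$ is generated by a universal representation $\piu$. The algebra $C^*_r(S)$ is generated by the regular representation on $\ell^2(S\setminus\{0\})$,
\[
\Lambda(s)\delta_t=\begin{cases}\delta_{st}&\text{if }s^*st=t\\0&\text{otherwise.}\end{cases}
\]
The vector $\delta_0$ has to be left out in order that $\Lambda(0)=0$.

The {\em universal groupoid} $\g_u(S)$ is the groupoid of germs of the conjugation action of $S$ on the space of proper filters of its idempotent semilattice. The following general theorem is the only outside result we use. It is due to Paterson \cite{Pa99}; see also Khoshkam and Skandalis \cite[Section~3]{KS02}, and \cite[Theorems~5.17 and~5.18]{Li17} for the present convention on zero.

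\begin{theo}\label{thm:paterson}
For an inverse semigroup $S$ with zero there are canonical isomorphisms $C^*_u(S)\cong C^*(\g_u(S))$ and $C^*_r(S)\cong C^*_r(\g_u(S))$.
\end{theo}

\subsection{$\cpp$ as a full groupoid C*-algebra}

\begin{lem}\label{lem:rep}
If $P$ is an LCM monoid, there is a representation $\pi:\s_P\to\cpp$ with $\pi(v_p)=S_p$ for $p\in P$ and $\pi(\Id_Y)=f_Y$ for $Y\in\J(P)$.
\end{lem}

\begin{proof}
For $x=(a,b)\in\Delta$ put $U_x=S_bf_{\Delta^{ab}}$. Since $v_b(Pab\times P)=Pa\times bP$, relation (iv) gives
\begin{equation}\label{eq:range}
U_xU_x^*=f_{PxP}.
\end{equation}
In particular $U_x$ is a partial isometry, and $f_{PxP}U_x=U_x$.

Take a word in the letters $v_p$, $v_p^*$ and $0$. Let $s\in\s_P$ be its value, and let $T\in\cpp$ be the value of the same word in $S_p$, $S_p^*$ and $0$. We claim that
\begin{align}
T^*f_YT&=f_{s^{-1}(Y)}&&\text{for all }Y\in\J(P),\label{eq:A}\\
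TU_x&=U_{s(x)}&&\text{for all }x\in D_s.\label{eq:B}
\end{align}
Both properties pass to products, so it suffices to check single letters. The letter $0$ is trivial, and for the other letters \eqref{eq:A} is relation (v) or (iv). For \eqref{eq:B}, let $x=(ap,b)$ and $y=v_p(x)=(a,pb)$. Then
\[
S_pU_x=S_{pb}f_{\Delta^{apb}}=U_y,\hspace{1cm} S_p^*U_y=S_p^*S_pU_x=f_{\Delta^p}U_x=U_x,
\]
where the last equality holds because $PxP\subseteq\Delta^p$. This proves the claim.

Taking $Y=\Delta$ in \eqref{eq:A} gives $T^*T=f_{D_s}$, so $T$ is a partial isometry. If $s=0$, then $T=0$. Otherwise $s=\la y,x\ra$ by Proposition~\ref{prop:form}, and \eqref{eq:range} and \eqref{eq:B} give
\[
T=TT^*T=TU_xU_x^*=U_yU_x^*.
\]
As $x$ and $y$ were chosen from $s$ alone, $T$ depends only on $s$, and we may set $\pi(s)=T$. Concatenating words and taking their adjoints shows that $\pi$ is a representation. Finally $\pi(\Id_Y)=\pi(\Id_Y)^*\pi(\Id_Y)=f_Y$.
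\end{proof}

\begin{theo}\label{thm:full}
For every LCM monoid $P$,
\[
\cpp\cong C^*_u(\s_P)\cong C^*(\g_u(\s_P)),
\]
and the first isomorphism sends $S_p$ to $\piu(v_p)$.
\end{theo}

\begin{proof}
The elements $v_p$ and $\Id_Y$ of $\s_P$ satisfy the relations of Definition~\ref{def:alg}, with (iv) and (v) given by \eqref{eq:conj}. Hence so do their images under $\piu$, and there is a $*$-homomorphism $\cpp\to C^*_u(\s_P)$ with $S_p\mapsto\piu(v_p)$ and $f_Y\mapsto\piu(\Id_Y)$. Lemma~\ref{lem:rep} provides a $*$-homomorphism in the other direction which reverses these assignments. Both composites fix generating sets, so the maps are mutually inverse. The second isomorphism is Theorem~\ref{thm:paterson}.
\end{proof}

\subsection{$\ctspp$ as a reduced groupoid C*-algebra}

\begin{theo}\label{thm:reduced}
For every LCM monoid $P$,
\[
\ctspp\cong C^*_r(\s_P)\cong C^*_r(\g_u(\s_P)),
\]
and the first isomorphism sends $J_p$ to $\Lambda(v_p)$.
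\end{theo}

\begin{proof}
The algebra $\ctspp$ is generated by the representation $V$ of $\s_P$ on $\ell^2(\Delta)$. We split both $V$ and $\Lambda$ into blocks.

For $w\in P$ let $F_w=\{y\in\Delta:\bar y=w\}$ be the set of factorizations of $w$. By \eqref{eq:restrict} these sets are invariant under $\s_P$, so $V=\bigoplus_wV^w$ with $V^w$ acting on $\ell^2(F_w)$.

For a rectangle $Y$ let $L_Y=\{t\in\s_P:D_t=Y\}$. These sets partition $\s_P\setminus\{0\}$. The condition $s^*st=t$ says that the range of $t$ lies in $D_s$, and then $D_{st}=D_t$. So $\Lambda=\bigoplus_Y\Lambda^Y$ with $\Lambda^Y$ acting on $\ell^2(L_Y)$.

Fix $x\in\Delta$. By \eqref{eq:restrict}, the map $y\mapsto\la y,x\ra$ is a bijection from $F_{\bar x}$ onto $L_{PxP}$, with inverse $t\mapsto t(x)$. Also by \eqref{eq:restrict}, the range $PyP$ of $\la y,x\ra$ lies in $D_s$ if and only if $y\in D_s$, and in that case
\[
s\la y,x\ra=\la s(y),x\ra.
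\]
So the unitary $\delta_y\mapsto\delta_{\la y,x\ra}$ intertwines $V^{\bar x}$ and $\Lambda^{PxP}$. As $x$ runs through $\Delta$, the set $PxP$ runs through all rectangles and $\bar x$ runs through all of $P$. Therefore every finite linear combination $\alpha$ of elements of $\s_P$ satisfies
\[
\|V(\alpha)\|=\sup_{x\in\Delta}\|V^{\bar x}(\alpha)\|=\sup_{x\in\Delta}\|\Lambda^{PxP}(\alpha)\|=\|\Lambda(\alpha)\|.
\]
Hence $V(\alpha)\mapsto\Lambda(\alpha)$ is a well-defined isometric $*$-isomorphism between dense $*$-subalgebras, and it extends to the first isomorphism. The second is Theorem~\ref{thm:paterson}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Free monoids and groups}

In a free monoid, a point of $F_w$ is the word $w$ with one of its $|w|+1$ cut positions marked. Different points of $\Delta$ generate different rectangles, so $\Lambda$ is the direct sum over $w$ of $|w|+1$ copies of $V^w$. With one generator, the blocks are the finite truncated shifts of \cite{HR90}.

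If $P$ is a group, then $\Delta$ is the only rectangle. Here $\Lambda$ is a single copy of the regular representation of $P$, while $V$ has one copy for each $w\in P$. So the repetitions can occur on either side.

\subsection{A monoid which is not LCM}

The LCM hypothesis cannot be dropped from Theorem~\ref{thm:reduced}. Take the additive monoid $P=\NN\setminus\{1\}$, a standard example of the failure of Li's independence condition. Since
\[
(2+P)\cap(3+P)=\{5,6,7,\dots\}=(5+P)\cup(6+P),
\]
the set $Y=\Delta_2\cap\Delta_3$ is the union of its proper subsets $\Delta_5$ and $\Delta_6$. Put $e=\Id_Y$ and $\alpha=(e-v_5v_5^*)(e-v_6v_6^*)$. Then $V(\alpha)=0$, whereas $\Lambda(\alpha)\delta_e=\delta_e$. So no $*$-homomorphism sends every $J_p$ to $\Lambda(v_p)$.

\end{document}
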